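\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Dynamical degrees from two iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound every dynamical degree of a dominant rational self-map $f$, from above and from below, by explicit expressions in the degrees of $f$ and $f^2$. The proof uses only Siu's inequality and the fact that a convex sequence which starts by increasing keeps increasing.

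The argument gives short proofs of three theorems of Xie, in every dimension and characteristic:
(1) dynamical degrees can be computed to any precision;
(2) they are lower semi-continuous in families;
(3) a cohomologically hyperbolic map has a Zariski dense set of periodic points.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $X$ is a projective variety of dimension $d\geq 1$ over a field $\bk$, and $f:X\dashrightarrow X$ is a dominant rational self-map. Varieties are geometrically integral.\footnote{Nothing is lost by this convention. If $X$ is only integral, the components of $X_{\overline{\bk}}$ are conjugate, so all intersection numbers on a model of $X$ are one fixed multiple of those on a reduced component. The inequalities in Sections \ref{secmodels} and \ref{secrec} are homogeneous and remain valid. For Theorem \ref{thmper}, pass to an iterate that fixes the components.}
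In \cite{Xie24}, Xie proved three basic theorems about such maps by means of recursive inequalities between cycles of all codimensions. We deduce all three from one inequality between divisors.

\subsection{Dynamical degrees}
Fix a big and nef line bundle $L$ on $X$. For $0\leq i\leq d$, put
$$\deg_i f:=((f^*L)^i\cdot L^{d-i}),\qquad D_i(f):=\frac{\deg_i f}{(L^d)},$$
the intersection being taken on the graph of $f$. The \emph{dynamical degrees} are the limits
$$\la_i(f):=\lim_{n\to\infty}D_i(f^n)^{1/n}\geq 1.$$
They exist and are independent of $L$ \cite{RS97,DS05,Tru20,Dan20}. For $1\leq i\leq d$, we compare the cohomological Lyapunov exponent $\mu_i$ of \cite{Xie24} with its one-step analogue $\sigma_i$:
$$\mu_i(f):=\frac{\la_i(f)}{\la_{i-1}(f)},\qquad \sigma_i(f):=\frac{D_i(f)}{D_{i-1}(f)}.$$
The error is measured by the drop in degree from $f$ to $f^2$. Set
$$c:=2^{d+1}(d+1)!,\qquad R(f):=c\max_{0\leq j\leq d}\frac{D_j(f)^2}{D_j(f^2)}.$$
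Since $D_0=1$, we have $R(f)\geq c$.

\begin{thm}\label{thmmain}
For $1\leq i\leq d$ we have $\mu_i(f)\geq R(f)^{-2d}\sigma_i(f)$. For $0\leq i\leq d$ we have
$$R(f)^{-2d^2}D_i(f)\leq \la_i(f)\leq d!\,D_i(f).$$
\end{thm}

The upper bound is well known; the content is the lower bound. We apply the theorem to the iterates of $f$. For $m\geq 1$, define
$$\la_i^-(f,m):=\big(R(f^m)^{-2d^2}D_i(f^m)\big)^{1/m},\qquad \la_i^+(f,m):=\big(d!\,D_i(f^m)\big)^{1/m}.$$
These numbers depend only on the degrees of $f^m$ and $f^{2m}$. Both $D_j(f^m)^{2/m}$ and $D_j(f^{2m})^{1/m}$ tend to $\la_j(f)^2$, so $R(f^m)^{1/m}\to 1$. As $\la_i(f^m)=\la_i(f)^m$, we obtain
\begin{equation}\label{eqsqueeze}
\la_i^-(f,m)\leq\la_i(f)\leq\la_i^+(f,m),\qquad \lim_{m\to\infty}\la_i^{\pm}(f,m)=\la_i(f).
\end{equation}

\subsubsection{Strategy of the proof}
Write $L_n:=(f^n)^*L$. By the pigeonhole principle, there is a number $t$, not much smaller than $\sigma_i(f)$, which is far from every $\sigma_j(f)$. For such a $t$, Siu's inequality says that the sequence of classes $t^{-n}L_n$ is convex. Hence so is the sequence of numbers
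$$u_n:=t^{-n}(L_n\cdot L_N^{i-1}\cdot L^{d-i}),\qquad 0\leq n\leq N.$$
A second application of Siu's inequality gives $u_1\geq u_0$, and therefore $u_N\geq u_0$. But $u_0=\deg_{i-1}f^N$ and $u_N=t^{-N}\deg_i f^N$. Thus $\mu_i(f)\geq t$.

\subsubsection{Previous results}
For surfaces, Xie bounded $\la_1(f)$ from below by a constant times $\deg_1f^2/\deg_1f$; see \cite[Key Lemma]{Xie15} and \cite[Theorem 1.6]{Xie24}. Theorem \ref{thmmain} is an estimate of the same kind for all $d$ and $i$. It is also similar in spirit to the avalanche principle for matrices \cite{GS01}.

The idea of using Siu's inequality to find a big combination of $L_{2m}$, $L_m$ and $L$ is not ours. It appears in Matsuzawa--Wang \cite[Proposition 3.5]{MW22} and in \cite[Theorem 3.7]{Xie24}, and Lemma \ref{lembig} is a non-asymptotic version of those results. Such divisors were used to estimate the growth of heights in \cite{MW22,Mat24}, and of the degrees of a fixed curve in \cite[Lemma 6.5]{Xie24}.

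What we add is the test class $L_N^{i-1}\cdot L^{d-i}$, which moves with $N$ and lets the divisor inequality detect every $\mu_i$. It replaces the following parts of \cite{Xie24}: the two-sided estimates for general mixed degrees (Proposition 3.3), the recursive inequalities in higher codimension (Theorem 3.5), and the conditions $I_i,J_i,K_i$ with their $d+3$ parameters (Lemmas 3.13 and 3.14). Indices with $\mu_i=\mu_{i+1}$ need no separate treatment, and log-concavity is never used.

Recently Hu \cite{Hu26}, building on work with Jiang \cite{HJ26}, used the Ptolemy inequality to control the second differences of $n\mapsto\log\deg_if^n$. He deduced that $\log\deg_if^n=n\log\la_i(f)+O_f(\log n)$, and found exact asymptotics when $\mu_i>\mu_{i+1}$. Our argument does not use these results or their method.

\subsection{Computing the dynamical degrees}
The following is \cite[Theorem 1.4]{Xie24}. The algorithm there searches through a countable set of parameters and takes mixed degrees as input. Ours needs only ordinary degrees.

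\begin{thm}\label{thmalg}
There is an explicit algorithm which, given $l\geq 1$, reads finitely many of the integers $\deg_jf^n$ and returns rational numbers $\widetilde{\la}_0,\dots,\widetilde{\la}_d$ with $\la_i(f)\in(\widetilde{\la}_i,\widetilde{\la}_i+2^{-l})$.
\end{thm}

One can even say in advance which iterate suffices. For a fixed map the next bound is much weaker than Hu's, but its constant is explicit and involves only the degrees of $f$ itself. It is not needed in the rest of the paper.

\begin{pro}\label{prorate}
For $1\leq i\leq d$ and $n\geq1$,
$$0\leq\log\frac{\la_i^+(f,n)}{\la_i(f)}\leq 3\,n^{-1/(6d^3)}\log\Big(c^2\prod_{j=1}^d d!\,D_j(f)\Big).$$
\end{pro}

\subsection{Lower semi-continuity in families}
Let $S$ be an integral noetherian scheme.

\begin{defi}
A \emph{family of dominant rational self-maps} over $S$ consists of a flat projective morphism $\sX\to S$, whose fibers $X_p$ are geometrically integral of dimension $d$, and a rational map $f:\sX\dashrightarrow\sX$ over $S$. We require that the domain of definition of $f$ meet every fiber, and that every induced map $f_p:X_p\dashrightarrow X_p$ be dominant.
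\end{defi}

\begin{thm}\label{thmlsc}
For every such family and every $0\leq i\leq d$, the function $p\mapsto\la_i(f_p)$ is lower semi-continuous for the Zariski topology of $S$.
\end{thm}

This is \cite[Theorem 1.8]{Xie24}. It contains a conjecture of Call and Silverman \cite[Conjecture 1]{SC18}; the case of surfaces goes back to \cite{Xie15}. We obtain it from \eqref{eqsqueeze}, because each $\la_i^-(f_p,m)$ is constant on a dense open subset of $S$.

\subsection{Periodic points}
The map $f$ is \emph{cohomologically hyperbolic} if one of its dynamical degrees is strictly larger than all the others. The following is \cite[Theorems 1.12 and 6.1]{Xie24}.

\begin{thm}\label{thmper}
Suppose that $f$ is cohomologically hyperbolic, and let $V\subseteq X$ be a dense open subset. Then the periodic points in $X(\overline{\bk})$ whose orbit is well defined and contained in $V$ are Zariski dense.
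\end{thm}

As $V$ is arbitrary, the statement covers non-projective varieties too. Like \cite{Xie15,Xie24}, we follow the method of Hrushovski and Fakhruddin \cite{Fak03}: find a periodic point over a finite field, show that it is isolated, and lift it. We spread out a single section of a line bundle. This avoids both the appeal to Theorem \ref{thmlsc} and the induction on the transcendence degree of $\bk$.

\subsection{Further problems}
We do not revisit the application to the Kawaguchi--Silverman conjecture in \cite[Section 7]{Xie24}. The exponent in Proposition \ref{prorate} is unlikely to be optimal, and Hu's theorem suggests the following.

\begin{que}
Does Proposition \ref{prorate} hold with an error $C(1+\log n)/n$, where $C$ depends only on $d$ and $D_1(f),\dots,D_d(f)$?
\end{que}

\section{Birational models}\label{secmodels}
Degrees do not change under field extension. In this section and the next we therefore take $\bk$ algebraically closed.

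\subsection{Line bundles}
A \emph{class} on a projective variety $Y$ is an element of $\Pic(Y)\otimes\Q$. If $\dim Y=d$, a big class has non-negative intersection with any $d-1$ nef classes, and the product of $d$ big and nef classes is positive.

Let $Y_N\subseteq X^{N+1}$ be the closure of the image of $x\mapsto(x,f(x),\dots,f^N(x))$. It is birational to $X$. Let $\pi_0,\dots,\pi_N:Y_N\to X$ be the projections. The classes $L_n:=\pi_n^*L$ are big and nef. Their intersection numbers do not depend on $N$, which we take as large as needed. If $\deg f$ is the degree of the function field extension defined by $f$, the projection formula gives
\begin{equation}\label{eqshift}
(L_{n_1+n}\cdots L_{n_d+n})=(\deg f)^n(L_{n_1}\cdots L_{n_d}).
\end{equation}
In particular,
\begin{equation}\label{eqD}
(L_{m+n}^j\cdot L_m^{d-j})=D_j(f^n)\,(L_m^d).
\end{equation}

\subsection{Siu's inequalities}
The only non-elementary input for Theorem \ref{thmmain} is the following criterion. Its usual proof, by counting sections, works in every characteristic.

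\begin{thm}[Siu; {\cite[Theorem 2.2.15]{Laz04}}]\label{thmsiu}
Let $A,B$ be nef classes on a projective variety of dimension $r\geq1$. If $(B^r)>r(A\cdot B^{r-1})$, then $B-A$ is big.
\end{thm}

We need two standard consequences. The second is due to Dang \cite{Dan20}, up to the value of the constant; the sharp constant is in \cite{JL23}. We include the proofs. All classes live on a projective variety of dimension $d$.

\begin{lem}\label{lemsiu}
Let $1\leq r\leq d$. Let $A,B$ be nef classes, $\Omega$ a product of $d-r$ nef classes, and $\Gamma$ a product of $r-1$ nef classes. Then
$$(B^r\cdot\Omega)(A\cdot\Gamma\cdot\Omega)\leq r\,(A\cdot B^{r-1}\cdot\Omega)(B\cdot\Gamma\cdot\Omega).$$
\end{lem}
\begin{proof}
By continuity and homogeneity we may assume that all the classes are very ample. By Bertini's theorem, $\Omega$ is then represented by a subvariety $W$ of dimension $r$. For every rational $b>r(A\cdot B^{r-1}\cdot\Omega)/(B^r\cdot\Omega)$, Theorem \ref{thmsiu} shows that $(bB-A)|_W$ is big. Intersect it with $\Gamma$ and let $b$ decrease to its lower bound.
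\end{proof}

\begin{lem}\label{lemrkt}
Let $0\leq j\leq d$. Let $A,B$ be big and nef classes, and $\Gamma$ a product of $d-j$ big and nef classes. Then
$$(A^j\cdot\Gamma)\leq d!\,\frac{(A^j\cdot B^{d-j})}{(B^d)}\,(B^j\cdot\Gamma).$$
\end{lem}
\begin{proof}
For $1\leq\nu\leq j$, apply Lemma \ref{lemsiu} with $r=d-\nu+1$, with $\Omega=A^{\nu-1}$, and with $B^{j-\nu}\cdot\Gamma$ in place of $\Gamma$. This gives
$$\frac{(A^{\nu}\cdot B^{j-\nu}\cdot\Gamma)}{(A^{\nu-1}\cdot B^{j-\nu+1}\cdot\Gamma)}\leq(d-\nu+1)\frac{(A^{\nu}\cdot B^{d-\nu})}{(A^{\nu-1}\cdot B^{d-\nu+1})}.$$
Multiply these $j$ inequalities.
\end{proof}

Take $A=L_{m+n}$, $B=L_m$ and $\Gamma=L_0^{d-j}$. By \eqref{eqD},
\begin{equation}\label{eqsub}
D_j(f^{m+n})\leq d!\,D_j(f^m)D_j(f^n).
\end{equation}
So the sequence $d!\,D_j(f^n)$ is submultiplicative, and Fekete's lemma gives
\begin{equation}\label{equpper}
\la_j(f)^n\leq d!\,D_j(f^n)\qquad(n\geq1).
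\end{equation}

\section{A recursive inequality for divisors}\label{secrec}
In this section we prove Theorem \ref{thmmain}.

\begin{defi}
A rational number $t>0$ is a \emph{gap} for $f$ if
\begin{equation}\label{eqgap}
\max_{0\leq j\leq d}\frac{D_j(f^2)}{t^{2j}}\;\geq\;c\max_{0\leq j<d}\frac{D_j(f)D_{j+1}(f)}{t^{2j+1}}.
\end{equation}
\end{defi}

\subsection{The recursive inequality}

\begin{lem}\label{lembig}
If $t$ is a gap for $f$, then $L_n+t^{-2}L_{n+2}-3t^{-1}L_{n+1}$ is big for every $n\geq0$.
\end{lem}
\begin{proof}
Put $B:=L_n+t^{-2}L_{n+2}$ and $A:=3t^{-1}L_{n+1}$. By Theorem \ref{thmsiu}, it is enough to show that $(B^d)>d(A\cdot B^{d-1})$. By \eqref{eqshift} we may take $n=0$. Keeping one term in the expansion of $(B^d)$, we get
$$(B^d)\geq(L^d)\max_{0\leq j\leq d}t^{-2j}D_j(f^2).$$
For $0\leq j<d$, Lemma \ref{lemrkt} and \eqref{eqD} give
$$(L_2^j\cdot L_1\cdot L_0^{d-1-j})\leq d!\,D_j(f)\,(L_1^{j+1}\cdot L_0^{d-1-j})=d!\,(L^d)D_j(f)D_{j+1}(f).$$
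Expanding $B^{d-1}$, we obtain
$$d(A\cdot B^{d-1})\leq 3d\,2^{d-1}d!\,(L^d)\max_{0\leq j<d}t^{-2j-1}D_j(f)D_{j+1}(f).$$
Since $3d\,2^{d-1}d!<c$, the claim follows from \eqref{eqgap}.
\end{proof}

\subsection{Lower bounds for the Lyapunov exponents}

\begin{lem}\label{lemconvex}
Let $1\leq i\leq d$. If $t$ is a gap for $f$ and $t\leq\sigma_i(f)/d$, then $\mu_i(f)\geq t$.
\end{lem}
\begin{proof}
Fix $N\geq1$, and put $u_n:=t^{-n}(L_n\cdot L_N^{i-1}\cdot L_0^{d-i})>0$ for $0\leq n\leq N$. By Lemma \ref{lembig} we have $u_n+u_{n+2}\geq3u_{n+1}$, so the differences $u_{n+1}-u_n$ increase with $n$.

Apply Lemma \ref{lemsiu} with $r=i$, $A=L_0$, $B=L_1$, $\Omega=L_0^{d-i}$ and $\Gamma=L_N^{i-1}$. It reads
$$(\deg_if)\,u_0\leq i\,(\deg_{i-1}f)\,t\,u_1.$$
As $it\leq\sigma_i(f)$, we get $u_1\geq u_0$. Hence all the differences are non-negative, and
$$t^{-N}\deg_if^N=u_N\geq u_0=\deg_{i-1}f^N.$$
Take $N$-th roots and let $N\to\infty$.
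\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Write $R:=R(f)\in\Q$ and $\sigma_j:=\sigma_j(f)\in\Q$, and fix $1\leq i\leq d$. Consider the $d$ open intervals $(t/R,tR)$ with
$$t=\sigma_iR^{-1},\ \sigma_iR^{-3},\ \dots,\ \sigma_iR^{-(2d-1)}.$$
They are disjoint, and none contains $\sigma_i$. So one of them contains none of $\sigma_1,\dots,\sigma_d$. Fix the corresponding $t$ and put $a_j:=t^{-j}D_j(f)$. For $0\leq j<d$, the ratio $a_{j+1}/a_j=\sigma_{j+1}/t$ lies outside $(1/R,R)$. Therefore
$$c\,a_ja_{j+1}\leq\frac{c}{R}\max_{0\leq\nu\leq d}a_\nu^2\leq\max_{0\leq\nu\leq d}t^{-2\nu}D_\nu(f^2),$$
where the second step is the definition of $R$. Thus $t$ is a gap. Also $t\leq\sigma_i/R\leq\sigma_i/d$, so Lemma \ref{lemconvex} gives $\mu_i(f)\geq t\geq R^{-2d}\sigma_i$.

Since $\la_i(f)=\mu_1(f)\cdots\mu_i(f)$ and $D_i(f)=\sigma_1\cdots\sigma_i$, the lower bound for $\la_i(f)$ follows. The upper bound is \eqref{equpper}, and the case $i=0$ is trivial.
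\end{proof}

\section{Computing the dynamical degrees}

\subsection{Algorithm}
\begin{proof}[Proof of Theorem \ref{thmalg}]
For $m=1,2,\dots$, read the degrees of $f^m$ and $f^{2m}$; note that $(L^d)=\deg_0f^m$. Stop at the first $m$ such that
$$\la_i^+(f,m)-\la_i^-(f,m)<2^{-l-1}\qquad\text{for all }i.$$
This test is decidable, because the $\la_i^\pm(f,m)$ are $m$-th roots of known rational numbers. By \eqref{eqsqueeze}, it eventually succeeds. Return a rational number $\widetilde{\la}_i$ with $\la_i^-(f,m)-2^{-l-1}<\widetilde{\la}_i<\la_i^-(f,m)$. By \eqref{eqsqueeze} again, $\widetilde{\la}_i<\la_i(f)<\widetilde{\la}_i+2^{-l}$.
\end{proof}

\subsection{Speed of convergence}
\begin{proof}[Proof of Proposition \ref{prorate}]
Put $e_j(n):=\log\big(d!\,D_j(f^n)/\la_j(f)^n\big)$ and $E:=e_1+\dots+e_d$. By \eqref{eqsub} and \eqref{equpper}, each $e_j$ is subadditive and non-negative. In particular $2e_j(m)-e_j(2m)\geq0$ for every $j$, so
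$$\log R(f^m)\leq\log c+2E(m)-E(2m).$$
Theorem \ref{thmmain} for $f^m$, together with $d!\leq R(f^m)$, gives $E(m)\leq3d^3\log R(f^m)$. Combining the two inequalities, we find
$$E(2m)\leq\theta E(m)+\log c,\qquad\text{where }\theta:=2-\frac{1}{3d^3}\geq\frac32.$$
Hence $E(2m)+2\log c\leq\theta\,(E(m)+2\log c)$. With $E_0:=E(1)+2\log c$, this yields $E(2^\nu)\leq\theta^\nu E_0$. Writing $n$ in base $2$ and using subadditivity, we get
$$E(n)\leq E_0\sum_{0\leq\nu\leq\log_2n}\theta^\nu\leq3E_0\,n^{\log_2\theta}\leq3E_0\,n^{1-1/(6d^3)}.$$
Finally, the quantity to be bounded is $e_i(n)/n\leq E(n)/n$, and $e_j(1)\leq\log(d!\,D_j(f))$ because $\la_j(f)\geq1$.
\end{proof}

\section{Lower semi-continuity in families}
Let $f:\sX\dashrightarrow\sX$ be a family of dominant rational self-maps over $S$. Its iterates are again families, and so are its base changes to integral noetherian schemes. We compute all degrees with respect to a fixed relatively ample line bundle $\sL$. By flatness, the top self-intersection of $\sL$ is the same on all fibers.

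\subsection{Degrees in families}
The next lemma is standard; compare \cite[Lemma 5.5]{Xie24}.

\begin{lem}\label{lemfamily}
Let $\eta$ be the generic point of $S$. Then $\deg_if_p\leq\deg_if_\eta$ for every $p\in S$, with equality on a dense open subset of $S$.
\end{lem}
\begin{proof}
Let $\sU\subseteq\sX$ be the domain of definition of $f$, and let $\sG\subseteq\sX\times_S\sX$ be the closure of the graph of $f|_{\sU}$. It is an integral scheme, and its generic fiber is the graph of $f_\eta$. The first projection $\sG\to\sX$ is an isomorphism over $\sU$. Hence the graph of $f_p$ is a component of multiplicity one of the fiber $\sG_p$.

Suppose that $\sG$ is flat over $S$. Then $(\mathrm{pr}_2^*\sL^{i}\cdot\mathrm{pr}_1^*\sL^{d-i}\cdot\sG_p)$ is independent of $p$, and so equals $\deg_if_\eta$. The graph of $f_p$ contributes $\deg_if_p$ to this number. The other components of $\sG_p$ contribute non-negatively, since both line bundles are nef on $\sG_p$. Thus $\deg_if_p\leq\deg_if_\eta$, with equality if $\sG_p$ is irreducible.

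Over a dense open subset of $S$, the scheme $\sG$ is flat with geometrically irreducible fibers \cite[IV, 6.9.1 and 9.7.7]{EGA}. This proves the generic equality. For an arbitrary $p\neq\eta$, choose a morphism from the spectrum of a discrete valuation ring to $S$ that sends the generic point to $\eta$ and the closed point to $p$ \cite[II, 7.1.9]{EGA}. Pull the family back and form $\sG$ anew. It is integral and dominates the base, hence is flat, and the inequality follows.
\end{proof}

\subsection{Dynamical degrees in families}
\begin{proof}[Proof of Theorem \ref{thmlsc}]
Let $a\in\R$ and $Z:=\{p\in S\mid\la_i(f_p)\leq a\}$. We must show that $Z$ is closed. Let $T$ be an irreducible component of $\overline Z$, with its reduced structure and generic point $\eta$. Then $Z\cap T$ is dense in $T$. We restrict the family to $T$.

Fix $m\geq1$. By Lemma \ref{lemfamily} for $f^m$ and $f^{2m}$, the function $p\mapsto\la_i^-(f_p,m)$ is constant on a dense open subset of $T$. This subset contains a point $p\in Z$, so
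$$\la_i^-(f_\eta,m)=\la_i^-(f_p,m)\leq\la_i(f_p)\leq a.$$
Letting $m\to\infty$ and using \eqref{eqsqueeze}, we get $\la_i(f_\eta)\leq a$. Lemma \ref{lemfamily}, applied to all the iterates, now gives $\la_i(f_p)\leq\la_i(f_\eta)\leq a$ for every $p\in T$. Hence $T\subseteq Z$.
\end{proof}

\section{Periodic points of cohomologically hyperbolic maps}

\subsection{Finite fields}
As in \cite{Fak03,Xie15,Xie24}, periodic points are produced by a theorem of Hrushovski. We need only the following special case of its qualitative form.

\begin{thm}[{\cite[Corollary 1.2]{Hru04}, \cite[Theorem 0.1]{Var18}}]\label{thmhru}
Let $W$ be a variety over $\F_q$, with Frobenius endomorphism $\phi$. Let $W'\subseteq W$ be a dense open subset and $h:W'\to W$ a dominant morphism, both defined over $\F_q$. Then for every large $n$ there is a point $x\in W'(\overline{\F}_q)$ with $h(x)=\phi^n(x)$.
\end{thm}

Now $\phi$ preserves $W'$ and commutes with $h$. So such a point satisfies $h^j(x)=\phi^{nj}(x)\in W'$ for all $j\geq0$. As $x$ is defined over a finite field, it is periodic under $h$.

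\subsection{Isolated periodic points and lifting}
\begin{proof}[Proof of Theorem \ref{thmper}]
We may assume that $\bk$ is algebraically closed and $L$ is ample. Since $V$ can be shrunk, it suffices to find one periodic orbit in $V$.

\smallskip
\emph{Step 1: a section.}
Write the two sides of \eqref{eqgap} for the map $f^m$ and $t=1$. Their $m$-th roots tend to $\max_j\la_j(f)^2$ and $\max_j\la_j(f)\la_{j+1}(f)$ respectively. By hyperbolicity the first limit is strictly larger. So we can fix $m$ such that $1$ is a gap for $f^m$.

Let $Y\subseteq X^3$ be the closure of the image of $\iota:x\mapsto(x,f^m(x),f^{2m}(x))$, with projections $\pi_0,\pi_1,\pi_2$. By Lemma \ref{lembig}, some positive multiple of $\pi_0^*L+\pi_2^*L-3\pi_1^*L$ has a non-zero section $s$. Choose a smooth dense open subset $U\subseteq V$ on which $f$ and $\iota$ are morphisms and $\iota^*s$ vanishes nowhere.

\smallskip
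\emph{Step 2: spreading out.}
All these data are defined over a finitely generated subring $\Lambda\subseteq\bk$. Let $\sX,\sY,\sU,\sL$ be models of $X,Y,U,L$ over $S:=\Spec\Lambda$. We keep the names $f:\sU\to\sX$, $\iota:\sU\to\sY$, $\pi_j$ and $s$. Put $\sU_0:=\sU$ and $\sU_{r+1}:=f^{-1}(\sU_r)$, so that $f^r$ is a morphism $\sU_r\to\sU$. After localizing $\Lambda$, we may assume the following:
\begin{itemize}
\item $\sX$ and $\sY$ are projective over $S$, and $\sL$ is relatively ample;
\item $\sU\to S$ is smooth, with geometrically integral fibers of dimension $d$;
\item $f:\sU_1\to\sU$ is dominant on every fiber;
\item $\iota^*s$ vanishes nowhere, and $\pi_j\circ\iota=f^{jm}$ on $\sU_{2m}$ for $j=0,1,2$.
\end{itemize}
Let $\sP_r\subseteq\sU_r$ be the fixed point scheme of $f^r$. Its points have their whole orbit in $\sU$. Fix a closed point $p\in S$; its residue field is finite. By Theorem \ref{thmhru} and the remark following it, there are $r\geq1$ and a closed point $x\in\sP_r$ above $p$.

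\smallskip
\emph{Step 3: the fiber of $\sP_r$ over $p$ is finite.}
Otherwise the geometric fiber contains an integral curve $C$. Let $\overline C$ be its smooth projective model. The maps $\iota\circ f^{nm}|_C$ extend to morphisms $\gamma_n:\overline C\to\sY$ with
$$\gamma_{n+r}=\gamma_n,\qquad\pi_j\circ\gamma_n=\pi_0\circ\gamma_{n+j}\quad(j=0,1,2).$$
The integers $v_n:=\deg\big((\pi_0\circ\gamma_n)^*\sL\big)$ are non-negative and $r$-periodic, and $v_0>0$. Since $\gamma_n^*s\neq0$, we have $v_n+v_{n+2}\geq3v_{n+1}$. Summing over one period gives $2\sum v_n\geq3\sum v_n>0$, which is absurd.

\smallskip
\emph{Step 4: lifting.}
The scheme $\sP_r$ is the preimage of the diagonal of $\sU\times_S\sU$. By smoothness, it is locally defined in $\sU_r$ by $d$ equations, and $\dim\sO_{\sU,x}=\dim\sO_{S,p}+d$. Krull's theorem therefore gives
$$\dim\sO_{\sP_r,x}\geq\dim\sO_{S,p}.$$
If the generic fiber of $\sP_r$ were empty, some non-zero $a\in\Lambda$ would vanish on $\sP_r$. By Step 3 we would then have
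$$\dim\sO_{\sP_r,x}\leq\dim\sO_{S,p}/(a)<\dim\sO_{S,p},$$
a contradiction. So the generic fiber is non-empty, and it has a point over the algebraically closed field $\bk\supseteq\Lambda$. This is a periodic point of $f$ whose orbit lies in $U\subseteq V$.
\end{proof}

\end{document}
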